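\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.75in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Necessary and sufficient conditions for hard--edge Pearcey asymptotics of growth with a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerenzia and Kuan found the hard--edge Pearcey kernel at the critical point of the Jacobi growth process. We allow arbitrary bounded jump rates in the same dynamics and determine exactly when this limit occurs: the spectral measure of the driving birth and death chain must be regularly varying, with index $\beta+1$, at the top of its support. No other nondegenerate limit is possible in this scaling window, whatever spatial coordinate is used.

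The result covers random environments, as well as models in which the exponent $1/4$ is replaced by any smaller positive number. Necessity rests on an exact identity between the height function and a Schur measure whose parameters are drawn from an orthogonal polynomial ensemble.
\end{abstract}

The hard--edge Pearcey kernel first appeared, at a fixed time, in the work of Desrosiers--Forrester \cite{DF} (2008) on the perturbed chiral GUE. Kuijlaars--Mart\'inez-Finkelshtein--Wielonsky \cite{KMW} (2011) and Delvaux--Vet\H{o} \cite{DV} (2015) obtained it from non--intersecting squared Bessel paths, the latter in its multi--time form $L^\beta$. In random growth with a wall, the case $\beta=-1/2$ was found by Borodin--Kuan \cite{BK} and the case $\beta=1/2$ by Cerenzia \cite{Ce}. Cerenzia--Kuan \cite{CK} then reached every $\beta>-1$ with a two--parameter family of jump rates built from Jacobi polynomials. Very recently, Kuan \cite{Ku} kept these rates and perturbed the initial condition, which produces a kernel with finitely many inliers.

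Assiotis \cite{A1} showed that the growth process stays determinantal for arbitrary bounded rates, and he extended the limit theorem of \cite{CK} at a finite distance from the wall to that generality. In his scaling the horizontal positions are held fixed. The Pearcey regime needs orthogonal polynomials of growing degree, and to our knowledge it has been treated only for Jacobi rates. This paper settles it for all bounded rates, by a condition that is both necessary and sufficient.

The model is the following. Fix bounded sequences $\lambda_s>0$ ($s\ge0$) and $\mu_s>0$ ($s\ge1$), and put $\mu_0=0$. Level $n\geq 1$ carries $r_n:=\lfloor (n+1)/2\rfloor$ particles $x^n_1<\dots<x^n_{r_n}$ in $\Z_{\ge0}$, subject to the interlacing conditions
$$
x^{2r-1}_j\le x^{2r}_j<x^{2r-1}_{j+1},\qquad x^{2r+1}_j\le x^{2r}_j<x^{2r+1}_{j+1}.
$$
On an odd level, a particle at $s$ tries to step right at rate $\lambda_s$ and left at rate $\mu_s$. On an even level these rates are $\mu_{s+1}$ and $\lambda_s$. A step that would violate interlacing with the level below is cancelled. Any other step is performed, and it pushes particles on higher levels as needed to restore interlacing. Time is denoted by $\gamma$. Except in Theorem \ref{inliers}, the initial state is densely packed, $x^n_j=j-1$. An unoccupied point $(s,n)$ is called a \emph{hole}.

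As in \cite{CK}, we observe finitely many levels at a single time, and the level index plays the role of time in the limit process.

\section{Karlin--McGregor Polynomials}

The main theorems are phrased in terms of the following objects. Put $a_s=\sqrt{\lambda_s\mu_{s+1}}$ and define polynomials by $p_{-1}=0$, $p_0=1$ and
$$
xp_s(x)=a_sp_{s+1}(x)+(\lambda_s+\mu_s)p_s(x)+a_{s-1}p_{s-1}(x).
$$
They are orthonormal for a probability measure $w$ with infinite compact support in $[0,\infty)$, the \emph{spectral measure} of Karlin--McGregor \cite{KM}. Every such measure occurs: take $\lambda_s=-a_sp_{s+1}(0)/p_s(0)$ and $\mu_s=-a_{s-1}p_{s-1}(0)/p_s(0)$. Set
$$
b:=\max\operatorname{supp}w,\qquad F(\epsilon):=w\big([b(1-\epsilon),b]\big).
$$
For $\beta>-1$ we always write $\kappa:=\beta+1$. Our condition is
\begin{equation}\tag{$\mathrm R_\beta$}\label{RV}
\lim_{\epsilon\downarrow0}\frac{F(c\epsilon)}{F(\epsilon)}=c^{\kappa}\qquad\text{for every }c>0 .
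\end{equation}
It places no restriction on $w$ away from $b$, and it allows $w$ to be singular or purely atomic.

The zeros of $p_k$ lie in $(0,b)$. Write them as $b(1-\tau_{k,j})$ with $0<\tau_{k,1}<\dots<\tau_{k,k}<1$, and define
$$
\varphi_k(z):=\frac{p_k(b(1-z))}{p_k(b)}=\prod_{j=1}^k\Big(1-\frac z{\tau_{k,j}}\Big),\qquad
T_k:=\frac{b\,p_k'(b)}{p_k(b)}=\sum_{j=1}^k\frac1{\tau_{k,j}},\qquad M_k:=\sum_{s<k}p_s(b)^2 .
$$
The numbers $T_k\geq k$ will serve as the spatial coordinate. The Christoffel--Darboux formula gives
\begin{equation}\label{CD}
T_{k+1}-T_k=\frac{b\,M_{k+1}}{a_kp_k(b)p_{k+1}(b)},\qquad
\varphi_k(z)-\varphi_{k+1}(z)=z\,\frac{T_{k+1}-T_k}{M_{k+1}}\sum_{s\le k}p_s(b)^2\varphi_s(z).
\end{equation}

Let $w_n=w$ for odd $n$ and $dw_n=(x/b)\,dw$ for even $n$. We write $p^{(n)}_k$, $\varphi^{(n)}_k$, $T^{(n)}_k$, $M^{(n)}_k$ for the objects above built from $w_n$. Assiotis \cite[Theorem 1.3]{A1} computed the correlation kernel of the particles. After a conjugation and the particle--hole involution, his theorem reads as follows. The probability $\rho^{\gamma,k}_\Delta$ that $k$ given distinct points are holes at time $\gamma$ is the $k\times k$ determinant formed from
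\begin{equation}\label{kernel}
\begin{aligned}
K^\gamma_\Delta((s,n),(t,m))={}&\frac1{2\pi i}\int\!\oint p^{(n)}_s(x)\,p^{(m)}_t(u)\,\frac{x^{r_n}e^{-\gamma x}}{u^{r_m}e^{-\gamma u}}\,\frac{du}{u-x}\,dw_n(x)\\
&-1_{(n>m)}\int p^{(n)}_s(x)\,p^{(m)}_t(x)\,x^{r_n-r_m}\,dw_n(x),
\end{aligned}
\end{equation}
where $u$ runs once counterclockwise around $[0,b]$.

\section{Statement of main theorems}

The first theorem is an exact identity, valid for all bounded rates. For $x=(x_1\ge\dots\ge x_k\ge0)$, the Schur measure \cite{Ok} gives a partition $\Lambda$ with at most $k$ rows the probability
\begin{equation}\label{schur}
e^{-\gamma(x_1+\dots+x_k)}\,s_\Lambda(x_1,\dots,x_k)\,\det\left[\frac{\gamma^{\Lambda_i-i+j}}{(\Lambda_i-i+j)!}\right]_{i,j=1}^k .
\end{equation}
Put $\ell_i=\ell_i(\gamma):=\Lambda_i+k-i$. The $k$--point \emph{orthogonal polynomial ensemble} of $w$ is the probability measure on $\{x_1>\dots>x_k\}$ proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i dw(x_i)$.

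\begin{thm}\label{identity}
Fix $k,r\ge1$ and $\gamma\ge0$. Draw $x$ from the $k$--point orthogonal polynomial ensemble of $w$, and then draw $\Lambda$ from \eqref{schur}. The number of holes among the sites $0,\dots,k-1$ of level $2r-1$ at time $\gamma$ has the same law as $\#\{i\le k:\ell_i\ge r\}$.
\end{thm}

For dynamics with rightward jumps only, height functions were related to Schur measures with deterministic parameters by Petrov \cite{Pe}; see also the duality in \cite{A2}. The identity can also be viewed as a finite--time version of the duality between discrete and continuous ensembles of Borodin--Olshanski \cite{BO}.

To describe the limit, let $\mc J(z):=\sum_{l\ge0}\frac{(-z)^l}{l!\,\Gamma(l+\kappa)}=z^{-\beta/2}J_\beta(2\sqrt z)$. For $y,y'\ge0$ and any $\delta>0$ put
\begin{equation}\label{limit}
\begin{aligned}
\mc L^\beta(\sigma,y;\sigma',y'):={}&\frac1{2\pi i}\int_0^\infty\!\int_{-\delta-i\infty}^{-\delta+i\infty}\mc J(yz)\mc J(y'v)\,\frac{e^{v^2/2+\sigma'v}}{e^{z^2/2+\sigma z}}\,\frac{dv}{z-v}\,z^\beta dz\\
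&-1_{(\sigma>\sigma')}\int_0^\infty\mc J(yz)\mc J(y'z)\,e^{-(\sigma-\sigma')z}z^\beta dz .
\end{aligned}
\end{equation}
The kernel of \cite{DV,CK} is $L^\beta(\sigma',y';\sigma,y)=y^\beta\mc L^\beta(\sigma,y;\sigma',y')$. To see this, take the squares of their integration variables as new variables, and evaluate the second line of \eqref{limit} by Weber's integral. The \emph{hard--edge Pearcey process} $(\mc P^\beta_\sigma)_{\sigma\in\R}$ is thus the determinantal process with kernel $\mc L^\beta$ and reference measure $y^\beta dy$ for each $\sigma$.

Let $N\to\infty$ through the reals, and observe the system at time $\gamma=N/b$. By a \emph{coordinate} we mean a nondecreasing unbounded function $\phi:\Z_{\ge0}\to[0,\infty)$. Set
$$
\mc H^\phi_N(n):=\sum_{s:\ (s,n)\text{ is a hole}}\delta_{\phi(s)/\sqrt N}.
$$
Convergence in law refers to the vague topology on locally finite measures on $[0,\infty)$.

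\begin{thm}[Edge Limit: Sufficiency]\label{suff}
Assume \eqref{RV}. Let the levels $n_1,\dots,n_k$, of any parities, satisfy $(r_{n_i}-N)/\sqrt N\to\sigma_i\in\R$, with $n_i=n_j$ whenever $\sigma_i=\sigma_j$. Put
$$
y_N(s):=\frac{\kappa T_s}{\sqrt N},\qquad \omega_N(s,n):=\kappa\,\Gamma(\kappa)^2F(N^{-1/2})\,p^{(n)}_s(b)^2 .
$$
\begin{enumerate}
\item The measures $\sum_s\omega_N(s,n_i)\delta_{y_N(s)}$ converge vaguely to $y^\beta dy$. For every $A>0$, uniformly over distinct points $(s_i,n_i)$ with $y_N(s_i)\le A$,
$$
\frac{\rho^{N/b,k}_\Delta((s_1,n_1),\dots,(s_k,n_k))}{\prod_{i=1}^k\omega_N(s_i,n_i)}-\det\big[\mc L^\beta(\sigma_i,y_N(s_i);\sigma_j,y_N(s_j))\big]_{i,j=1}^k\longrightarrow0 .
$$
\item If $\phi(s)\sim\kappa T_s$, then $(\mc H^\phi_N(n_i))_{i\le k}$ converges in law to $(\mc P^\beta_{\sigma_i})_{i\le k}$.
\end{enumerate}
\end{thm}

\begin{remark}
For the Jacobi growth process, $dw\propto x^\alpha(2-x)^\beta dx$ on $[0,2]$. Here $\kappa T_s=s(s+\alpha+\beta+1)$ and $p_s^{(n)}(2)^2\sim\mathrm{const}\cdot s^{2\beta+1}$. Hence $s\sim\nu N^{1/4}$ gives $y_N(s)\to\nu^2$ and $\omega_N(s,n)\sim2\nu^{2\beta+1}N^{-1/4}$, and the first item becomes Theorem 2.3 of \cite{CK}. The convention on equal $\sigma_i$ is the one made explicit in \cite[Theorem 2]{Ku}.
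\end{remark}

Call a family $(\mc H_\sigma)_{\sigma\in\R}$ of point processes on $[0,\infty)$ \emph{nondegenerate} if
\begin{itemize}
\item[(N1)] for each $\sigma$, almost surely $\mc H_\sigma$ has no point at $0$;
\item[(N2)] for each $y$, $\Prob(\mc H_\sigma([0,y])>0)\to0$ as $\sigma\to+\infty$, that is, on entering the frozen region;
\item[(N3)] for some $\sigma$, $\mc H_\sigma$ is nonempty with positive probability.
\end{itemize}

\begin{thm}[Edge Limit: Necessity]\label{nec}
Take any bounded rates and any coordinate $\phi$, and write $\mc H_{N,\sigma}:=\mc H^\phi_N(2\lceil N+\sigma\sqrt N\rceil-1)$. Suppose that $\mc H_{N,\sigma}$ converges in law for each $\sigma$, and that the limits $\mc H_\sigma$ form a nondegenerate family. Then \eqref{RV} holds for some $\beta>-1$, $\phi(s)\sim c\,\kappa T_s$ for some $c\in(0,\infty)$, and $\mc H_\sigma$ has the law of $\mc P^\beta_\sigma$ dilated by $c$.

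In particular, for a given $\beta>-1$,
$$
\mc H_{N,\sigma}\to\mc P^\beta_\sigma\ \text{ in law for all }\sigma\quad\Longleftrightarrow\quad \eqref{RV}\ \text{ holds and }\ \phi(s)\sim(\beta+1)T_s .
$$
\end{thm}

Proposition \ref{criterion} restates \eqref{RV} in terms of the numbers $p_s(b)$. This leads to explicit examples.

\begin{corollary}\label{examples}
Let $\lambda_s=c_s/(c_{s-1}+c_s)$ and $\mu_s=1-\lambda_s$, where $c_{-1}=0$ and $c_s>0$ for $s\geq 0$. Fix $\beta>-1$. In each of the following cases $b=2$, and in the first three \eqref{RV} holds.
\begin{enumerate}
\item If $\lambda_s=\frac12+\frac{2\beta+1}{4s}+o(1/s)$, then $\kappa T_s\sim s^2$.
\item Let $c_s=(s+1)^{2\beta+1}\xi_s$, with $(\xi_s)$ stationary and ergodic and $\E\xi_0,\E\xi_0^{-1}<\infty$. For almost every environment, $\kappa T_s\sim\E\xi_0\,\E\xi_0^{-1}\,s^2$.
\item Let $q>2$, and let $c_s=(s+1)^{\kappa q-1}$ for even $s$ and $c_s=(s+1)^{\kappa q+1-q}$ for odd $s$. Then $\kappa T_s\sim s^q/q^2$, so $\mc P^\beta$ appears at distance of order $N^{1/(2q)}$ from the wall.
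\item If $c_s=2+\sin\log(s+1)$, then $\lambda_s=\frac12+O(1/s)$, but no coordinate gives a nondegenerate limit.
\end{enumerate}
\end{corollary}

Sufficiency extends to the initial conditions of \cite{Ku}. Let $\mc D$ be the generator of the chain with rates $\lambda_s,\mu_s$, and let $\pi_s=\prod_{j<s}\lambda_j/\mu_{j+1}$. Put $\pi^{(m)}(s)=\pi_s$ for odd $m$ and $\pi^{(m)}(s)=1/(\lambda_s\pi_s)$ for even $m$. For a polynomial $\psi(x)=\prod_j(1-\theta_jx)$ with $0\le\theta_j<1/b$, let $P^\psi$ give an interlacing array on the first $n$ levels, $n$ odd, the probability
\begin{equation}\label{Ppsi}
Z_n^{-1}\det\big[\psi(-\mc D)(i-1,x^n_j)\big]_{i,j=1}^{r_n}\prod_{m<n}\prod_{j\le r_m}\pi^{(m)}(x^m_j).
\end{equation}
Here $Z_n$ is the value of the double product at the densely packed array.

\begin{thm}[Edge Limit: Inliers]\label{inliers}
Let $d_1,d_2,\ldots\in(0,\infty]$ satisfy $\sum_j1/d_j<\infty$, and put $\Psi(z)=\prod_j(1+z/d_j)$. Start from $P^\psi$ with $\theta_j^{-1}=b(1+d_j/\sqrt N)$, $1\le j\le N$. Then Theorem \ref{suff} holds with the factor $\Psi(z)/\Psi(v)$ inserted in the double integral of \eqref{limit}, where now $0<\delta<\min_jd_j$.
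\end{thm}

Theorem 2 of \cite{Ku} is the case of Jacobi rates in which finitely many $d_j$ share one finite value and the rest are infinite.

Section 3 derives a Mehler--Heine formula from \eqref{RV}. Section 4 proves Theorem \ref{identity} and some estimates for Schur measures. Section 5 proves the remaining statements. Multiplying all rates by a constant only rescales time and $b$, so \emph{we take $b=1$ from now on}, except in Section \ref{secexamples}.

\section{Some ancillary results}

We use the standard theory of regular variation \cite{BGT} freely. The external input of this section is a theorem of Eichinger--Luki\'c--Woracek on the normalized Christoffel--Darboux kernel
$$
\mc K_k(z,z'):=\frac1{M_k}\sum_{s<k}p_s(1)^2\varphi_s(z)\varphi_s(z').
$$
We state the case of an endpoint of the support. It holds for any finite measure $w$ with infinite compact support whose maximum is $1$.

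\begin{thm}[{\cite[Definition 1.5 and Theorem 1.6]{ELW}}]\label{ELW}\leavevmode
\begin{enumerate}
\item Assume \eqref{RV}, and let $h$ be an asymptotic inverse of $R\mapsto1/F(1/R)$. Then $M_{k+1}/M_k\to1$ and, locally uniformly on $\C$,
$$
\mc K_k\Big(\frac z{h(M_k)},0\Big)\to\sum_{l\ge0}\frac{\big(-\Gamma(\kappa+1)^{2/\kappa}z\big)^l}{l!\,(\kappa+1)_l}.
$$
\item Suppose that $M_{k+1}/M_k\to1$, that $h$ is regularly varying at infinity with index $1/\kappa$, and that $\mc K_k(z/h(M_k),z'/h(M_k))$ converges locally uniformly on $\C^2$ to a nonconstant function. Then \eqref{RV} holds.
\end{enumerate}
\end{thm}

We need the corresponding statement for individual polynomials, together with a global bound. For the zeros, a statement of this kind is \cite[Theorem 1.9]{ELW}. Write $\varphi_k(z)=\sum_le_l(k)(-z)^l$. Then $e_0(k)=1$, $e_1(k)=T_k$ and $0\le e_l(k)\le T_k^l/l!$, and \eqref{CD} becomes
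\begin{equation}\label{erec}
e_l(k+1)-e_l(k)=\frac{T_{k+1}-T_k}{M_{k+1}}\sum_{s\le k}p_s(1)^2e_{l-1}(s).
\end{equation}

\begin{proposition}\label{MH}
Assume \eqref{RV}. For $n$ of either parity:
\begin{enumerate}
\item $T_{k+1}/T_k\to1$ and $M^{(n)}_kF\big(1/(\kappa T_k)\big)\to\Gamma(\kappa+1)^{-2}$;
\item $\varphi^{(n)}_k\big(z/(\kappa T_k)\big)\to\Gamma(\kappa)\mc J(z)$ locally uniformly on $\C$;
\item for each $\epsilon>0$ there is $C_\epsilon$ with $|\varphi^{(n)}_k(z)|\le C_\epsilon e^{\epsilon T_k|z|}$ for all $k\ge0$ and $z\in\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $n$ odd first. The extremal property of the Christoffel function gives $1/M_k\le\int x^{2k-2}dw\to w(\{1\})=0$. Put $Y=\Gamma(\kappa+1)^{2/\kappa}h$, which is regularly varying with index $1/\kappa$. Let $f_l(M)=e_l(s)$ for $M_s\le M<M_{s+1}$; this function is nondecreasing by \eqref{erec}. Comparing Taylor coefficients in Theorem \ref{ELW}(1) gives
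$$
\int_0^Mf_l\sim\frac{M\,Y(M)^l}{l!\,(\kappa+1)_l}
$$
along $M=M_k$. Since $M_{k+1}/M_k\to1$, it holds for all $M\to\infty$. The right side has index $1+l/\kappa$, so the monotone density theorem \cite[Theorem 1.7.2]{BGT} yields
$$
e_l(k)\sim\Big(1+\frac l\kappa\Big)\frac{Y(M_k)^l}{l!\,(\kappa+1)_l}=\frac{Y(M_k)^l}{l!\,(\kappa)_l}.
$$
For $l=1$ this says $\kappa T_k\sim Y(M_k)$. The first item follows, because $MF(1/h(M))\to1$. The second follows by dominated convergence, using $e_l(k)\le T_k^l/l!$.

For the third item, note that $|\varphi_k(z)|\le\varphi_k(-|z|)$. The function $\chi_k(t)=\log\varphi_k(-t/T_k)$ is increasing and concave on $[0,\infty)$, with $\chi_k(0)=0$. Its pointwise limit $\log(\Gamma(\kappa)\mc J(-\kappa t))$ is $O(\sqrt t)$ at infinity. So there is $t_0>0$ with $\chi_k(t_0)\le\epsilon t_0$ for all large $k$, and then $\chi_k(t)\le\epsilon\max(t,t_0)$ for all $t$. The finitely many remaining polynomials are absorbed into $C_\epsilon$.

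The measure $w_2$ satisfies $w_2([1-\epsilon,1])\sim F(\epsilon)$, so all of the above applies to it. It remains to check that $T^{(2)}_k\sim T_k$. By orthogonality, $xp^{(2)}_k=Ap_{k+1}+Bp_k$ with $A>0$. Setting $x=0$ shows $B>0$, as $p_k(0)p_{k+1}(0)<0$. Taking logarithmic derivatives at $1$, we find that $1+T^{(2)}_k$ is a convex combination of $T_k$ and $T_{k+1}$.
\end{proof}

\begin{proposition}\label{criterion}
Condition \eqref{RV} holds if and only if $V(T):=\sum_{s:\,T_s\le T}p_s(b)^2$ is regularly varying at infinity with index $\kappa$.
\end{proposition}

\begin{proof}
We have $V=M_k$ on $[T_{k-1},T_k)$, so one direction is Proposition \ref{MH}(1).

Conversely, let $V$ be regularly varying with index $\kappa>0$. This forces $M_{k+1}/M_k\to1$ and $T_{k+1}/T_k\to1$. It also gives $T_k\sim h(M_k)$ for an asymptotic inverse $h$ of $V$, and
$$
\frac1{M_k}\sum_{s<k}p_s(1)^2\delta_{T_s/T_k}\to\kappa t^{\kappa-1}dt\quad\text{weakly on }[0,1].
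$$
If $e_{l-1}(s)\sim c\,T_s^{l-1}$, the right side of \eqref{erec} is therefore asymptotic to $\frac{c\kappa}{\kappa+l-1}T_k^{l-1}(T_{k+1}-T_k)$. Summing over $k$ and using induction on $l$, we get $e_l(k)\sim(\kappa T_k)^l/(l!\,(\kappa)_l)$. Dominated convergence of the power series now gives
$$
\mc K_k(z/T_k,z'/T_k)\to\Gamma(\kappa)^2\int_0^1\mc J(\kappa tz)\mc J(\kappa tz')\,\kappa t^{\kappa-1}dt
$$
locally uniformly. The limit is not constant, so Theorem \ref{ELW}(2) applies.
\end{proof}

\section{Schur measures with random parameters}

\subsection{Proof of Theorem \ref{identity}}

Let $H$ be the number of holes in question. In \eqref{kernel} take $n=m=2r-1$, integrate over a circle $|u|>1$, and expand $x^r/(u^r(u-x))=\sum_{l\ge r}x^lu^{-l-1}$. This gives
$$
\E\,\zeta^H=\det\big[\delta_{st}+(\zeta-1)K^\gamma_\Delta((s,n),(t,n))\big]_{s,t=0}^{k-1}=\det\Big[\int p_s\,\mc Ap_t\,dw\Big]_{s,t=0}^{k-1},
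$$
where $\mc A$ is the linear map on polynomials defined by
$$
\mc Ax^j=e^{-\gamma x}\sum_{l\ge j}\zeta^{1_{(l\ge r)}}\frac{\gamma^{l-j}}{(l-j)!}\,x^l .
$$
Row and column operations replace the polynomials by monomials. By the Andr\'eief identity,
$$
\E\,\zeta^H=\frac1Z\int_{x_1>\dots>x_k}\Delta(x)\,\det\big[(\mc Ax^{k-j})(x_i)\big]_{i,j=1}^k\prod_idw(x_i),
$$
where $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $Z$ is the normalizing constant of the ensemble. By the Cauchy--Binet formula, the last determinant equals
$$
e^{-\gamma\sum_i x_i}\sum_{\ell_1>\dots>\ell_k\ge0}\zeta^{\#\{i:\,\ell_i\ge r\}}\det\big[x_i^{\ell_j}\big]\det\left[\frac{\gamma^{\ell_i-k+j}}{(\ell_i-k+j)!}\right].
$$
All the series converge absolutely. Since $\det[x_i^{\ell_j}]=\Delta(x)s_\Lambda(x)$ and $\ell_i-k+j=\Lambda_i-i+j$, comparison with \eqref{schur} finishes the proof. \qed

\subsection{Estimates for fixed parameters}

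Fix $1\ge x_1\ge\dots\ge x_k\ge0$. Write $\E_x$ and $\Var_x$ for the mean and variance under \eqref{schur}, and let
$$
g(\gamma):=\E_x\,\ell_1(\gamma).
$$
We recall the RSK description of this measure; see \cite[Chapter 7 and Appendix 1]{St}. Take independent Poisson processes $\Pi_i$ of rates $x_i$. Reading the labels of their points in $[0,\gamma]$ in time order gives a word. For any fixed ordering of the alphabet, the RSK shape of this word has law \eqref{schur}. By Greene's theorem, $\Lambda_1+\dots+\Lambda_m$ is the largest size of a union of $m$ weakly increasing subwords. Deleting all copies of the largest letter removes a horizontal strip from the shape. In particular, with the usual ordering, $\Lambda_1=L(0,\gamma)$, where
$$
L(t,t'):=\max_{t=t_0\le t_1\le\dots\le t_k=t'}\ \sum_{i=1}^k\big(\Pi_i(t_i)-\Pi_i(t_{i-1})\big).
$$
The next lemma uses standard tools of last passage percolation: path crossing, superadditivity, and comparison with a stationary system as in \cite{OY}. We give the proof because we need constants that do not depend on $k$ or $x$.

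\begin{lemma}\label{LPP}\leavevmode
\begin{enumerate}
\item The function $g$ is concave, and $\Var_x\ell_1(\gamma)\le g(\gamma)$.
\item For every $u>x_1$,
$$
\frac1{72}\sum_{i=2}^k\frac u{u-x_i}\ \le\ \sup_{\gamma\ge0}\big(g(\gamma)-u\gamma\big)\ \le\ \sum_{i=1}^k\frac u{u-x_i}.
$$
\item For $m\le k$ we have $\E_x(\ell_1+\dots+\ell_m)\ge\gamma(x_1+\dots+x_m)$. Moreover, $\ell_m$ is stochastically dominated by the variable $\ell_1$ for the parameters $(x_m,\dots,x_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\le h\le t$, and take maximizing sequences for $L(0,t+h)$ and $L(h,t)$. Passing to their coordinatewise minimum and maximum preserves the total weight, so
$$
L(0,t+h)+L(h,t)\le L(0,t)+L(h,t+h).
$$
Thus the continuous function $g$ is midpoint concave. The Poincar\'e inequality for Poisson processes and the Mecke equation \cite[Theorems 18.7 and 4.1]{LP} bound $\Var_x\Lambda_1$ by the expected number of points whose removal lowers $\Lambda_1$. These points lie on every longest weakly increasing subword, so there are at most $\Lambda_1\le\ell_1$ of them.

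(2) For the upper bound we may assume $x_k>0$, by continuity. Add a Poisson process $\Pi_0$ of rate $u$, and consider particles $L_0\le L_1\le\dots\le L_k$ with $L_0(0)=0$. When $\Pi_i$ jumps, $L_i$ steps right, together with every $L_j$, $j>i$, at the same site.

We claim that the product law with weights $\prod_i(x_i/u)^{G_i}$ is stationary for the gaps $G_i=L_i-L_{i-1}$. Put $x_0=x_{k+1}=u$. For each $1\le j\le k+1$, exactly one move into a given state $G$ lowers gap $j$, where $j=k+1$ means that no gap is lowered. It is caused by $\Pi_i$, where $i$ is the last index below $j$ with $G_i>0$, or $i=0$ if there is none. The state before this move has weight $x_j/x_i$ relative to $G$. So the relative inflow is $\sum_{j=1}^{k+1}x_j$, which equals the total jump rate $\sum_{i=0}^kx_i$. This proves the claim.

Start from the stationary gaps. Then $L_k(\gamma)\ge L(0,\gamma)$ and $\E L_k(\gamma)=u\gamma+\sum_ix_i/(u-x_i)$. Adding $k-1$ gives the upper bound.

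For the lower bound, let $X,X'$ be independent Poisson variables with mean $a$. Then $\E(X-X')^2=2a$ and $\E(X-X')^4=2a+12a^2$. For $a\geq 1$, H\"older's inequality gives $\E|X-X'|\ge\sqrt{4a/7}$. Hence, for all $a\ge0$,
$$
\E\max(X,X')=a+\tfrac12\E|X-X'|\ge a+\tfrac13(\sqrt a-1).
$$
For $j\le k/2$, give the pair $\Pi_{2j-1},\Pi_{2j}$ a time interval of length $t_j$, the intervals being consecutive, and use the better of the two processes there. Since $k-1\ge\lfloor k/2\rfloor$, for $\gamma=\sum_jt_j$ we get
$$
g(\gamma)-u\gamma\ge\sum_{j\le k/2}\Big(\tfrac13\sqrt{x_{2j}t_j}-(u-x_{2j})t_j+\tfrac23\Big).
$$
The maximum of the $j$th term over $t_j$ is $\frac{x_{2j}}{36(u-x_{2j})}+\frac23\ge\frac u{36(u-x_{2j})}$. Now use $x_{2j+1}\le x_{2j}$.

(3) The first statement is Greene's theorem applied to $m$ constant subwords. For the second, order the alphabet so that $1,\dots,m-1$ are the largest letters, and delete them. This removes $m-1$ horizontal strips, so the remaining shape $\Lambda'$ has $\Lambda'_1\ge\Lambda_m$. Thus $\ell_m\le\Lambda_1'+k-m$, as claimed.
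\end{proof}

We will use the variance bound in the following form. Let $N,B\ge1$, and suppose that $d:=|g(N)-N-\sigma\sqrt N|\ge B\sqrt N$. Then $g(N)\le(1+\sigma_+)N+d$, where $\sigma_+=\max(\sigma,0)$, and Chebyshev's inequality gives
\begin{equation}\label{cheb}
\Prob_x\big(|\ell_1(N)-g(N)|\ge d\big)\le\frac{2+\sigma_+}{B}.
\end{equation}

The next lemma recovers the largest parameters from the partition.

\begin{lemma}\label{recover}
Let $R\ge1$, $0<y\le1$ and $N=R^2/y^2$. Put
\begin{equation}\label{zdef}
z_i=R(1-x_i),\qquad \hat z_i=R\Big(1-\frac{\ell_i(N)}N\Big),\qquad S=\sum_{i=1}^k\frac1{1+z_i}.
\end{equation}
Then $\E_x|\hat z_m-z_m|\le12\,m\,y\,(1+z_m)S$ for all $m\le k$.
\end{lemma}

\begin{proof}
Let $\ell'$ be the variable $\ell_1(N)$ for the parameters $(x_m,\dots,x_k)$, and take $u=x_m+y/R\le2$ in Lemma \ref{LPP}(2). For $i\ge m$ we have $(1+z_i)/(y+z_i-z_m)\le(1+z_m)/y$. Also $(1+z_m)S\ge1$ and $R/y=\sqrt N$. Therefore
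$$
\E\ell'\le Nx_m+\sqrt N+\sum_{i\ge m}\frac{2R}{y+z_i-z_m}\le Nx_m+D,\qquad D:=3\sqrt N(1+z_m)S .
$$
As $D\geq 3\sqrt N\geq 3$, we have $\Var\ell'\le N+D\le D^2$. Lemma \ref{LPP}(3) now gives $\E_x(\ell_m-Nx_m)_+\le2D$, that is,
$$
\E_x(z_m-\hat z_m)_+\le6y(1+z_m)S.
$$
The same item gives $\sum_{i\le m}\E_x(\hat z_i-z_i)\le0$. Hence $\sum_{i\le m}\E_x|\hat z_i-z_i|\le2\sum_{i\le m}\E_x(z_i-\hat z_i)_+$, and the claim follows because $z_i\le z_m$ for $i\le m$.
\end{proof}

\section{Edge asymptotic analysis}

\subsection{Sufficiency}\label{secsuff}

We localize \eqref{kernel} at the top of the spectrum as in \cite{BK,CK}, with Proposition \ref{MH} in place of the classical Mehler--Heine formula. By passing to subsequences we may assume that the parities of the levels are constant.

Fix $y>0$, and let $j$ be the number of sites with $y_N(s)\le y$. Proposition \ref{MH}(1) gives $\kappa T_j\sim y\sqrt N$ and
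$$
\sum_{s<j}\omega_N(s,n)\sim\frac{\kappa\,\Gamma(\kappa)^2}{\Gamma(\kappa+1)^2}\,\frac{F(N^{-1/2})}{F(N^{-1/2}/y)}\longrightarrow\frac{y^\kappa}\kappa .
$$
This is the first assertion of Theorem \ref{suff}.

Let $n,m$ be two of the levels, with limiting parameters $\sigma,\sigma'$. Substitute $x=1-z/\sqrt N$ and $u=1-v/\sqrt N$. Let $W_N$ be the image of $w_n/(\kappa F(N^{-1/2}))$ in the variable $z\in[0,\sqrt N]$. By \eqref{RV} and Potter's bounds,
\begin{equation}\label{potter}
W_N\to z^\beta dz\ \text{ vaguely},\qquad W_N([0,z])\le C(1+z)^{\kappa+1}.
\end{equation}
Put $\mc J^n_s(z)=\varphi^{(n)}_s(z/\sqrt N)/\Gamma(\kappa)$ and $E_n(z)=(1-z/\sqrt N)^{r_n}e^{\sqrt Nz}$. Choose the contour $|u|=1+\delta/\sqrt N$. Then
$$
\frac{p^{(n)}_s(1)}{p^{(m)}_t(1)}K^N_\Delta((s,n),(t,m))=\omega_N(s,n)\,\mc L_N((s,n),(t,m)),
$$
where the ratio on the left is a conjugation and
\begin{equation}\label{LN}
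\begin{aligned}
\mc L_N={}&\frac1{2\pi i}\int\!\int_{C_N}\mc J^n_s(z)\mc J^m_t(v)\,\frac{E_n(z)}{E_m(v)}\,\frac{dv}{z-v}\,dW_N(z)\\
&-1_{(n>m)}\int\mc J^n_s(z)\mc J^m_t(z)\Big(1-\frac z{\sqrt N}\Big)^{r_n-r_m}dW_N(z).
\end{aligned}
\end{equation}
The contour $C_N$ is parametrized by $v(\vartheta)=\sqrt N-(\sqrt N+\delta)e^{-i\vartheta/\sqrt N}$, with $\vartheta$ increasing from $-\pi\sqrt N$ to $\pi\sqrt N$.

Suppose that $y_N(s)\to y$ and $y_N(t)\to y'$ in $[0,A]$. Then, locally uniformly,
$$
v(\vartheta)\to-\delta+i\vartheta,\qquad v'(\vartheta)\to i,\qquad E_n(z)\to e^{-z^2/2-\sigma z},\qquad\mc J^n_s(z)\to\mc J(yz),
$$
and likewise for $(t,m)$. The last limit is Proposition \ref{MH}(2) if $y>0$. If $y=0$, it holds because $\varphi_0^{(n)}=1$ and the functions $\varphi^{(n)}_s(\,\cdot\,/(\kappa T_s))$, $s\geq1$, form a normal family with value $1$ at the origin.

It remains to dominate the integrands. From $\log(1-a)\le-a-a^2/2$ we get $E_n(z)\le e^{Cz-z^2/4}$ on $[0,\sqrt N]$ for large $N$. On $C_N$ we have $|v|\le\delta+|\vartheta|$, $|v'|\le2$, $|z-v|\ge\delta$, and
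$$
|E_m(v)|^{-1}=\exp\Big(\delta\sqrt N-r_m\log\big(1+\tfrac\delta{\sqrt N}\big)-(N+\delta\sqrt N)\big(1-\cos\tfrac\vartheta{\sqrt N}\big)\Big)\le Ce^{-2\vartheta^2/\pi^2}.
$$
By Proposition \ref{MH}(3), both $|\mc J^n_s(z)|$ and $|\mc J^m_t(z)|$ are at most $C_\epsilon e^{\epsilon|z|}$, for any $\epsilon>0$. For large $N$, the single integral is present exactly when $\sigma>\sigma'$. In that case its last factor is at most $e^{-(\sigma-\sigma')z/2}$ and tends to $e^{-(\sigma-\sigma')z}$.

Together with \eqref{potter}, these bounds make the tails of both integrals uniformly small. Hence $\mc L_N\to\mc L^\beta(\sigma,y;\sigma',y')$. The sequences $s,t$ were arbitrary and the limit is continuous in $(y,y')$, so the convergence is uniform over $y_N(s),y_N(t)\le A$. This proves the first item.

For the second item, note that $\phi(s)/\sqrt N-y_N(s)\to0$ uniformly as long as either term stays bounded. So we may place the holes at $y_N(s)$. Let $0\le f<1$ be continuous with compact support on the disjoint union of the observed levels. Then
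$$
\E\prod_{\text{holes}}(1-f)=\sum_{j\ge0}\frac{(-1)^j}{j!}\sum_{\xi_1,\dots,\xi_j}\det[\mc L_N(\xi_a,\xi_{a'})]_{a,a'=1}^j\prod_{a=1}^j f(\xi_a)\,\omega_N(\xi_a),
$$
where the $\xi_a$ run over the rescaled sites. Each term converges by what we have proved, and Hadamard's inequality bounds it by $C^jj^{j/2}/j!$. The sum therefore converges to the Fredholm series of $\mc L^\beta$. The expected number of holes in a compact set stays bounded, so the processes are tight. This completes the proof of Theorem \ref{suff}.

\subsection{Necessity}

Assume the hypotheses of Theorem \ref{nec}. We transfer the convergence of the holes to the orthogonal polynomial ensemble, and from there to $F$.

For large $R$ let $k=k(R):=\#\{s:\phi(s)\le R\}$, which tends to infinity. Draw $x$ and $\Lambda$ as in Theorem \ref{identity}, and use the notation \eqref{zdef}. The points $z_1<\dots<z_k$ form a determinantal process with a projection kernel. Their intensity $\eta_R$ is the image of $\sum_{s<k}p_s(x)^2dw(x)$ under $z=R(1-x)$, and
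\begin{equation}\label{var}
\Var\sum_if(z_i)\le\int f^2\,d\eta_R\le\E\sum_if(z_i)\qquad\text{for }0\le f\le1 .
\end{equation}
For $y>0$, $N=R^2/y^2$ and $m\le k$, Theorem \ref{identity} says that
\begin{equation}\label{dict}
\Prob\big(\mc H_{N,\sigma}([0,y])\ge m\big)=\Prob\big(\ell_m(N)\ge N+\sigma\sqrt N\big)=\Prob(\hat z_m\le-\sigma y).
\end{equation}
All constants below are independent of $R$, and all estimates are for large $R$.

\medskip
\emph{Step 1: $\E S$ is bounded.} By (N3) and then (N2), there are $p,y_0>0$ and $\sigma_0,\sigma_1\in\R$ with
$$
\Prob\big(\mc H_{\sigma_0}([0,y_0))>0\big)>5p,\qquad\Prob\big(\mc H_{\sigma_1}([0,2y_0])\ge1\big)<p .
$$
In the vague topology the first event is open and the second is closed. With $N=R^2/y_0^2$, formula \eqref{dict} therefore gives
$$
\Prob\big(\ell_1(N)\ge N+\sigma_0\sqrt N\big)>5p,\qquad\Prob\big(\ell_1(N/4)\ge N/4+\sigma_1\sqrt{N/4}\big)<p .
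$$
Both statements involve the same $k$, and so the same random $x$. Apply \eqref{cheb} conditionally on $x$. For a large constant $B$ we obtain $\Prob(g(N)\ge N-BR)\ge4p$ and $\Prob(g(N/4)>N/4+BR)\le2p$. Hence the event
$$
\Omega_R:=\{g(N)\ge N-BR\}\cap\{g(N/4)\le N/4+BR\}
$$
has probability at least $2p$.

The function $g(\gamma)-\gamma$ is concave and is nonnegative at $0$. On $\Omega_R$ it is therefore at most $2BR$ for $\gamma\le N/4$, and at most $4\gamma BR/N=4By_0^2\gamma/R$ for $\gamma\ge N/4$. Put $B'=\max(1,4By_0^2)$ and $u=1+B'/R$. Then $g(\gamma)-u\gamma\le2BR$ for all $\gamma$. The lower bound in Lemma \ref{LPP}(2) gives $\sum_{i\ge2}1/(B'+z_i)\le144B$, and so
$$
S\le C_1:=1+144BB'\qquad\text{on }\Omega_R .
$$
If $\E S>C_1$, then \eqref{var} and Chebyshev's inequality give $2p\le\E S/(\E S-C_1)^2$. Thus $\E S\le C_2$ for some constant $C_2$.

We also have $z_1\le C_3$ on $\Omega_R$. Indeed, suppose $z_1\ge2$ and take $u=1-z_1/(2R)$. Then $u-x_i\ge(1+z_i)/(3R)$, so the upper bound in Lemma \ref{LPP}(2) gives
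$$
N-BR\le g(N)\le N-\frac{Nz_1}{2R}+3RS .
$$
Hence $z_1\le2y_0^2(B+3C_1)$.

\medskip
\emph{Step 2: $\eta_R$ converges.} Fix $m$. For all but countably many $y$, almost surely $\mc H_\sigma$ has no point at $y$ for any rational $\sigma$. For such $y$, the probabilities \eqref{dict} converge as $R\to\infty$ for all rational $\sigma$. So $\hat z_m$ converges in law in $[-\infty,\infty]$. For $y\le 1$, Lemma \ref{recover} and Step 1 give
$$
\E\,\frac{|\hat z_m-z_m|}{1+z_m}\le12\,C_2\,m\,y .
$$
Thus $\arctan\hat z_m-\arctan z_m\to0$ in probability as $y\to0$, uniformly in $R$. Any two subsequential limits of the law of $z_m$ must then coincide. So $z_m$ converges in law to a random variable $\zeta_m\in[0,\infty]$.

The number of points $z_i$ in $[0,Z]$ has mean at most $(1+Z)C_2$, and by \eqref{var} its second moment is bounded too. Hence $\Prob(z_m\le Z)\le C(Z)/m^2$. Summing over $m$, we see that $\eta_R$ converges vaguely on $[0,\infty)$ to the locally finite measure $\eta:=\sum_m\Prob(\zeta_m\in\cdot\,)$.

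\medskip
\emph{Step 3: $\eta$ is nonzero and has no atoms.} Step 1 gives $\eta([0,C_3])\ge2p$.

For $c\ge1$ we have $k(cR)\ge k(R)$, so $\eta_{cR}(cA)\ge\eta_R(A)$ for every Borel set $A$. An inequality between measures survives vague limits, so $\eta(cA)\ge\eta(A)$. An atom at $z>0$ would thus force an atom at every point of $[z,\infty)$, which is impossible.

To treat the origin, let $N=R^2/y^2$. If $z_1\le y$, then $g(N)\ge Nx_1\ge N-\sqrt N$ by Lemma \ref{LPP}(3). Now \eqref{cheb} with $\sigma=-5$ and $B=4$, together with \eqref{dict}, gives
$$
\limsup_{R\to\infty}\Prob(z_1\le y)\le2\,\Prob\big(\mc H_{-5}([0,y])\ge1\big).
$$
By (N1) the right side vanishes as $y\to0$. Since $z_m\ge z_1$, no $\zeta_m$ has an atom at $0$.

\medskip
\emph{Step 4: comparison of $\eta_R$ with $w$.} Let $U(z)=\eta([0,z])$ and $z_*=\min\operatorname{supp}\eta$. By Step 3, $U$ is continuous, $U(z_*)=0$, and $\eta_R([0,z])\to U(z)$ for every $z$.

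Compress multiplication by $R(1-x)$ to the polynomials of degree less than $k$ in $L^2(w)$. The eigenvalues are $R\tau_{k,j}$; let $f_j$ be orthonormal eigenvectors. Since $\sum_jf_j^2=\sum_{s<k}p_s^2$, the images of $f_j^2dw$ decompose $\eta_R$ into $k$ probability measures, with means $R\tau_{k,j}$. We apply Jensen's inequality to each of them, and we use that the first is dominated by $\eta_R$. This gives
$$
\sum_j\frac1{1+R\tau_{k,j}}\le\E S\le C_2,\qquad R\tau_{k,1}\ge\int_0^\infty\big(1-\eta_R([0,z])\big)_+dz .
$$
By Fatou's lemma and the continuity of $U$, $\liminf R\tau_{k,1}\ge\int_0^\infty(1-U)_+>z_*$. Fix $z_*<z'<z''<\liminf R\tau_{k,1}$. Then
$$
\frac{T_k}R=\sum_j\frac1{R\tau_{k,j}}\le\Big(1+\frac1{z''}\Big)C_2 .
$$
For $1\le s\le k$ we have $T_s\le T_k$, and $\tau_{s,1}\ge\tau_{k,1}$ by interlacing of zeros. Also $1-a\ge\exp(-a/(1-z'/z''))$ for $0\le a\le z'/z''$. The product formula for $\varphi_s$ therefore gives $e^{-C_4z}\le\varphi_s(z/R)^2\le1$ for $0\le z\le z'$. Multiplying by $p_s(1)^2$, summing over $s<k$ and integrating, we obtain
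\begin{equation}\label{sandwich}
e^{-C_4z}M_{k(R)}F(z/R)\le\eta_R([0,z])\le M_{k(R)}F(z/R),\qquad0<z\le z' .
\end{equation}

\medskip
\emph{Step 5: regular variation.} We first show that $z_*=0$. Otherwise choose $a>0$ and $c>1$ with $a<z_*<ca<c^2a\le z'$, so that $U(a)=0<U(ca)$. By \eqref{sandwich}, $F(a/R)/F(ca/R)\to0$, while $F(ca/R)/F(c^2a/R)$ stays away from $0$. Both describe $F(\epsilon)/F(c\epsilon)$ as $\epsilon\to0$, which is a contradiction.

So $U>0$ on $(0,\infty)$. Let $0<c<1$ and $0<z\le z'$. By \eqref{sandwich}, every limit point of $F(c\epsilon)/F(\epsilon)$ lies between
$$
e^{-C_4z}\,\frac{U(cz)}{U(z)}\qquad\text{and}\qquad e^{C_4z}\,\frac{U(cz)}{U(z)} .
$$
The limit points are thus positive, and the ratio of any two is at most $e^{2C_4z}$. Letting $z\to0$ shows that the limit exists. It is monotone and multiplicative in $c$, so it equals $c^\kappa$ for some $\kappa\ge0$. Letting $c\to0$ with $z$ fixed shows $\kappa>0$, because $U(0)=0$. This is \eqref{RV} with $\beta=\kappa-1$.

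Likewise, every limit point of $M_{k(R)}F(1/R)$ lies between $U(z)z^{-\kappa}$ and $e^{C_4z}U(z)z^{-\kappa}$. So this quantity converges in $(0,\infty)$. By Proposition \ref{MH}(1), so does $F(1/R)/F(1/(\kappa T_{k(R)}))$. Since $\kappa>0$, it follows that $R\sim c\,\kappa T_{k(R)}$ for some $c\in(0,\infty)$. As $k(\phi(s)-1)\le s\le k(\phi(s))$, we conclude that $\phi(s)\sim c\,\kappa T_s$. Theorem \ref{suff} now identifies $\mc H_\sigma$.

\medskip
\emph{Step 6: the equivalence.} It remains to check that $\mc P^\beta$ is nondegenerate, and that a dilation of it determines both $\beta$ and the dilation factor. Property (N1) holds because the intensity is absolutely continuous. Property (N2) holds because \eqref{limit} gives $\mc L^\beta(\sigma,y;\sigma,y)=O(e^{-\delta\sigma})$ as $\sigma\to+\infty$, locally uniformly in $y$. Finally, writing $1/(z-v)=\int_0^\infty e^{-a(z-v)}da$, we find
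$$
\mc L^\beta(\sigma,0;\sigma,0)=\frac1{\sqrt{2\pi}\,\Gamma(\kappa)^2}\int_0^\infty\!\int_0^\infty e^{-(z+a+\sigma)^2/2}z^\beta\,da\,dz>0 .
$$
This gives (N3). It also shows that, after dilation by $c$, the expected number of points in $[0,y]$ is asymptotic to $\mc L^\beta(\sigma,0;\sigma,0)(y/c)^\kappa/\kappa$ as $y\to0$. This determines $\beta$ and $c$, and Theorem \ref{nec} is proved.

\subsection{Explicit rates}\label{secexamples}

We prove Corollary \ref{examples}. Since $\lambda_s+\mu_s=1$, we have $b\le2$, and the recurrence gives $p_s(2)^2=\pi_s=(c_{s-1}+c_s)/c_0$. Testing the Christoffel function against $x^{k-1}$ gives $\sum_{s<k}p_s(2)^2\ge(2/b)^{2k-2}$. In all four cases the left side grows polynomially, so $b=2$. As $a_kp_k(2)p_{k+1}(2)=c_k/c_0$, formula \eqref{CD} yields
$$
c_0M_k=\sum_{s<k}(c_{s-1}+c_s),\qquad T_{k+1}-T_k=\frac{2c_0M_{k+1}}{c_k}.
$$

In the first case $c_s/c_{s-1}=\lambda_s/\mu_s=1+(2\kappa-1)/s+o(1/s)$. So $c_s$ is regularly varying with index $2\kappa-1$, and Karamata's theorem gives $c_0M_k\sim kc_k/\kappa$ and $\kappa T_k\sim k^2$.

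In the second case, the ergodic theorem and summation by parts give $c_0M_k\sim\E\xi_0\,k^{2\kappa}/\kappa$. Then $\kappa(T_{k+1}-T_k)\sim2k\,\E\xi_0/\xi_k$, and the same two tools give $\kappa T_k\sim\E\xi_0\,\E\xi_0^{-1}k^2$.

In the third case the even indices dominate $M_k$, so $c_0M_k\sim k^{\kappa q}/(\kappa q)$. The odd indices dominate $T_k$, so $\kappa T_k\sim k^q/q^2$. In each of these three cases $V$ has index $\kappa$, and Proposition \ref{criterion} applies.

In the last case put $c(t)=2+\sin\log t$, $\mathsf M(t)=2\int_0^tc$ and $\mathsf T(t)=2\int_0^t\mathsf M/c$. Then $c_0M_k\sim\mathsf M(k)\asymp k$ and $T_k\sim\mathsf T(k)\asymp k^2$. If $V$ were regularly varying, its index would be $1/2$, and $\mathsf M^2/\mathsf T$ would be a slowly varying function of $\mathsf T$. This ratio is invariant under $t\mapsto e^{2\pi}t$, which multiplies $\mathsf T$ by $e^{4\pi}$, so it would equal a constant $C$. Differentiating $\mathsf M^2=C\,\mathsf T$ gives $c(t)^2=C/2$, which is false. Thus \eqref{RV} fails for every $\beta$, and Theorem \ref{nec} finishes the proof.

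\subsection{Inliers}

We prove Theorem \ref{inliers}, again with $b=1$. We use the general form of the theorem of Assiotis \cite[Sections 8--10]{A1}. It states that, when the $\theta_j\geq 0$ are small enough, \eqref{Ppsi} is a consistent family of probability measures, and the holes of the process started from $P^\psi$ are determinantal. Their kernel is \eqref{kernel} with the factor $\psi(x)/\psi(u)$ inserted in the double integral, the contour enclosing no zero of $\psi$.

This extends to all $0\le\theta_j<1$. For a fixed number of factors, the weights \eqref{Ppsi} are polynomials in the $\theta_j$, supported on a fixed finite set of arrays. The kernel is analytic for $|\theta_j|<1$. So normalization, consistency and the determinantal formula persist by analytic continuation. Positivity follows by the argument of \cite[Proposition 2]{Ku}. Namely, $I+\theta_j\mc D$ is tridiagonal with nonnegative off--diagonal entries, and it is diagonally similar to a positive definite symmetric matrix. It is therefore totally nonnegative, and so is the product $\psi(-\mc D)$.

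In the variables of Section \ref{secsuff}, the only change to \eqref{LN} is the factor
$$
\frac{\psi(x)}{\psi(u)}=\prod_{j\le N}\frac{1+z/d_j}{1+v/d_j},
$$
which converges locally uniformly to $\Psi(z)/\Psi(v)$. On $C_N$ we have $\operatorname{Re}v\ge-\delta$, so the modulus of this factor is at most $\exp(z\sum_j1/d_j)\prod_j(1-\delta/d_j)^{-1}$. The Gaussian bound on $E_n(z)$ absorbs it, and the rest of Section \ref{secsuff} applies unchanged.

\end{document}
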